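# A short proof of Orevkov's theorem on the Markov trace on the Funar algebra

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Fix a commutative ring $k$ and elements $\alpha,\beta\in k$. Write $\sigma_1,\sigma_2,\dots$ for the Artin generators of the braid group $B_\infty=\bigcup B_n$, and put $x=\sigma_1$, $y=\sigma_2$. We consider the quotient $K_\infty$ of $kB_\infty$ by the relations

$$x^3-\alpha x^2+\beta x-1=0,\tag{1}$$

$$yx^{-1}y=\Phi,\qquad y^{-1}xy^{-1}=\Psi,\tag{2}$$

where $\Phi$ and $\Psi$ are arbitrary $k$-linear combinations of the 21 words $x^i$ and $x^iy^{\pm1}x^j$ with $i,j\in\{-1,0,1\}$. The Funar algebra [1, 4] corresponds to the particular $\Phi$ and $\Psi$ written out in [6; (2), (3)].

Put $A=k[u,v]$, $u_1=u$, $u_{-1}=v$, $u_0=1$. A *Markov trace* is an $A$-linear map $T$ from $A\otimes_k K_\infty$ to an $A$-module which vanishes on commutators and satisfies $T(X\sigma_n^{\pm1})=u_{\pm1}T(X)$ for $X\in B_n$, $n\ge1$. The universal Markov trace takes its values in a cyclic module $A/I$, and the problem is to find the ideal $I$.

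Funar [4] and Bellingeri and Funar [1] approached this problem through a "Pentagon Lemma" modelled on Bergman's diamond lemma [2]. Their list of obstructions was incomplete (see [3] and [6; Remark 2.11]). Orevkov [6] found the correct answer,

$$I=\tau(J_4)+\tau_N(L),$$

where $J_4$ and $L$ are explicitly defined submodules of free modules of finite rank. His proof filters the relations by a weight and compares any two reductions of words that differ by commutations and cyclic permutations. The comparison [6; Lemma 3.5] is a seven-step analysis of diagrams of curves on a cylinder. We know of no other proof; the analogous theorem in [7] rests on the same argument.

Here we give a proof that needs no diagrams, no weight filtration and no form of the Pentagon Lemma. We construct the trace by induction on the largest index occurring in a word and on the number of its occurrences. Only two comparisons are then needed, one for each summand of $I$. The theorem is proved in the full generality of [6]: the ring $k$, the coefficients in (1) and (2), and the order of reductions used to define $J_4$ and $L$ are all arbitrary.

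The definitions in §2 are Orevkov's. So are the computations in Lemma 3.1, Proposition 3.2 and Lemma 3.3, which adapt [6; Lemmas 3.1, 3.3, 3.4] and are given here in full. The two overlaps in Lemma 3.4 are those of Steps 6 and 7 of his Pentagon Lemma. Adding one string at a time, and testing cyclicity on words with two occurrences of the last generator, go back to the construction of Ocneanu's trace [5; §5]. Induction on the number of strings is also the plan of [1]. What is new is the argument of Lemmas 3.4 and 3.5, which shows directly that these two overlaps suffice.

## 2. Definitions and statement of the result

### 2.1. Reductions

Denote by $F_n^+$ the monoid of all words in the letters $x_1^{\pm1},\dots,x_{n-1}^{\pm1}$, so that $F_n^+=\{1\}$ for $n\le1$, and put $F_\infty^+=\bigcup F_n^+$. For a set of words $F$, we write $AF$ for the free $A$-module on $F$.

Exponents called $\varepsilon$ always lie in $\{-1,1\}$, and exponents called $\gamma$ or $\delta$ lie in $\{-1,0,1\}$. We put $x_i^0=1$. For $i\le0$, only the exponent $0$ is allowed.

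To a word $U=x_i^{\varepsilon}x_{i-1}^{\delta}x_i^{\varepsilon'}$ we attach a linear combination of words $[U]$ as follows:

$$[x_ix_i^{-1}]=[x_i^{-1}x_i]=1,\qquad [x_i^2]=\alpha x_i-\beta+x_i^{-1},\qquad [x_i^{-2}]=\beta x_i^{-1}-\alpha+x_i,$$

$$[x_i^{\varepsilon}x_{i-1}^{\delta}x_i^{\varepsilon'}]=x_{i-1}^{\varepsilon'}x_i^{\delta}x_{i-1}^{\varepsilon}\quad\text{if }\delta\in\{\varepsilon,\varepsilon'\},$$

$$[x_ix_{i-1}^{-1}x_i]=\Phi,\qquad [x_i^{-1}x_{i-1}x_i^{-1}]=\Psi\qquad(\text{with }x=x_{i-1},\ y=x_i).$$

The *basic replacements* are:

- **(R1)** $\;x_i^{\varepsilon}x_{i-1}^{\delta}x_i^{\varepsilon'}\to[x_i^{\varepsilon}x_{i-1}^{\delta}x_i^{\varepsilon'}]$;
- **(R2)** $\;x_i^{\varepsilon}x_{i-1}^{\delta}\,q\,x_i^{\varepsilon'}\to[x_i^{\varepsilon}x_{i-1}^{\delta}x_i^{\varepsilon'}]\,q$, for $\delta\ne0$ and $q\in F_{i-1}^+$;
- **(R3)** $\;x_j^{\varepsilon}x_i^{\varepsilon'}\to x_i^{\varepsilon'}x_j^{\varepsilon}$, for $j\ge i+2$.

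These are (i)–(vi), (vii) and (viii) of [6; §2.1]. They include the braid group relations, (1) and (2). Conversely, they all hold in $K_\infty$, since each pair $(\sigma_i,\sigma_{i+1})$ is conjugate to $(\sigma_1,\sigma_2)$. Thus they form a presentation of $K_\infty$.

A *reduction* is the application of a basic replacement to a subword. A word is *reduced* if it admits no reduction, and $F_n^{\rm red}$ is the set of reduced words in $F_n^+$.

Replacements (R1) and (R2) lower the sum of the indices of a word, while (R3) preserves this sum and lowers the number of inversions. Hence every word $W$ can be brought by reductions to a linear combination of reduced words. For each $W$, choose one way of doing so, call the result $\mathbf r(W)$, and extend $\mathbf r$ linearly. No compatibility between these choices is assumed. If $U$ is the left side of (R1), then necessarily $\mathbf r(U)=[U]$, since $U$ admits no other reduction and $[U]$ is reduced.

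Let $S_n$ consist of the empty word and all words $x_n^{\pm1}x_{n-1}^{\pm1}\cdots x_j^{\pm1}$, $1\le j\le n$, with independent signs.

**Lemma 2.1.** *Every word in $F_{n+1}^{\rm red}$ has the form $aX$ with $a\in F_n^+$ and $X\in S_n$. In particular, it has the form $p\,x_n^\delta q$ with $p,q\in F_n^+$.*

*Proof.* Suppose the word contains $x_n^{\pm1}$. Let $X=x_n^{\pm1}\cdots x_j^{\pm1}$ be the longest subword from $S_n$ that starts at the first such letter. If $X$ were followed by a letter $x_i^{\pm1}$, then $i\ne j-1$ by maximality. So (R3), (R1) or (R2) would apply, according as $i\le j-2$, $i=j$ or $i>j$. ∎

### 2.2. Markov trace

Define linear maps $\tau_{n+1}:AF_{n+1}^+\to AF_n^{\rm red}$ by

$$\tau_{n+1}(p\,x_n^\delta q)=u_\delta\,\mathbf r(pq)\qquad(p,q\in F_n^+)$$

on reduced words, and by $\tau_{n+1}(W)=\tau_{n+1}(\mathbf r(W))$ in general. Let $\tau:AF_\infty^+\to A$ be the map equal to $\tau_2\circ\dots\circ\tau_n$ on $AF_n^+$.

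Let $t$ be the universal Markov trace, that is, the projection of $A\otimes_kK_\infty$ onto its quotient by the span of all commutators and all elements $X\sigma_n^{\pm1}-u_{\pm1}X$, $X\in B_n$. We regard $t$ as a map on $AF_\infty^+$. Then $t(W)=\tau(W)\,t(1)$ (see (4) below). Hence the target of $t$ is isomorphic to $A/I$, where

$$I=\{c\in A\mid c\,t(1)=0\}.$$

### 2.3. Statement of the main result

The *shift* $\operatorname{sh}^s$ adds $s$ to the index of every letter, and $\operatorname{sh}=\operatorname{sh}^1$. We allow $s<0$, and say that $\operatorname{sh}^sZ$ is *defined* if all the resulting indices are positive. Reductions introduce no new indices. So if $\operatorname{sh}^sZ$ is defined, then so are $\operatorname{sh}^s\mathbf r(Z)$ and $\operatorname{sh}^s\tau_n(Z)$.

For $X\in S_4$ and $Y\in AF_4^{\rm red}$, put $\rho_X(Y)=\tau_5(X\operatorname{sh}Y)$. Let $J_4$ be the smallest submodule of $AF_4^{\rm red}$ which is stable under all $\rho_X$ and contains the elements

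$$\mathbf r(\mathbf r(X_3X_2)X_1)-\mathbf r(X_3\,\mathbf r(X_2X_1)),\qquad X_j\in\operatorname{sh}^{3-j}S_j\setminus\{1\}.\tag{J}$$

The module $N=AF_2^{\rm red}\otimes_AAF_2^{\rm red}$ has the basis $x_1^\gamma\otimes x_1^{\gamma'}$. Define linear maps $\tau_N:N\to A$ and $\rho_{\delta,\delta'}:N\to N$ by

$$\tau_N(x_1^\gamma\otimes x_1^{\gamma'})=\tau(x_1^\gamma x_1^{\gamma'}),\qquad \rho_{\delta,\delta'}(x_1^\gamma\otimes x_1^{\gamma'})=x_1^\delta\otimes\tau_3(x_2^\gamma x_1^{\delta'}x_2^{\gamma'}).$$

Let $L$ be the smallest submodule of $N$ which is stable under all $\rho_{\delta,\delta'}$ and contains the elements

$$\tau_3(x_2^{\varepsilon}x_1^{\delta}x_2^{\varepsilon'})\otimes x_1^{\delta'}-x_1^{\delta}\otimes\tau_3(x_2^{\varepsilon'}x_1^{\delta'}x_2^{\varepsilon}).\tag{L}$$

**Theorem 2.2 (Main Theorem; Orevkov [6; Theorem 2.4]).** $\;I=\tau(J_4)+\tau_N(L)$.

We denote the right side by $I'$. The inclusion $I'\subset I$ is Proposition 3.2, and the inclusion $I\subset I'$ is Proposition 3.6.

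## 3. Proof of Main Theorem

The main task is to construct a Markov trace $T$ with values in $A/I'$ and $T(1)=1$. Write a word on a circle. If its largest index occurs $m\ge2$ times, these occurrences cut the circle into $m$ gaps. We may simplify any one gap and then merge the two letters that bound it. This lowers $m$, and so gives a candidate for the value of $T$.

By induction, the candidate obtained from one gap does not change when relations are applied inside the other gaps. So once the candidates from different gaps agree, their common value respects the relations inside every gap. For this reason we never have to compare two ways of simplifying the same gap. Moreover, it suffices to compare neighbouring gaps. These share both ends if $m=2$, which leads to $L$, and one end if $m\ge3$, which leads to $J_4$.

### 3.1. Truncated traces

Let $n\ge1$ and $0\le m\le\infty$. We call $x_n^{\pm1}$ the *top letters* of $F_{n+1}^+$, and denote by $F_{n,m}$ the set of words in $F_{n+1}^+$ with at most $m$ occurrences of top letters. Reductions do not increase the number of top letters, so they preserve $AF_{n,m}$.

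An *$(n,m)$-trace* is an $A$-linear map $T$ from $AF_{n,m}$ to an $A$-module which satisfies the following whenever the word on the left lies in $F_{n,m}$:

- **(T1)** $\;T(CD)=T(DC)$;
- **(T2)** $\;T(CUD)=T(CVD)$ for each basic replacement $U\to V$;
- **(T3)** $\;T(Cx_i^\varepsilon)=u_\varepsilon T(C)$ for $C\in F_i^+$.

Since $F_{n,\infty}=F_{n+1,0}$, an $(n,\infty)$-trace is the same thing as an $(n+1,0)$-trace. In particular, for $n\ge2$, every $(n,m)$-trace restricts to an $(n-1,\infty)$-trace. A Markov trace is the same thing as a linear map on $AF_\infty^+$ that restricts to an $(n,\infty)$-trace for every $n$.

In the argument of an $(n,m)$-trace $T$ we may permute words cyclically, commute letters whose indices differ by at least 2, and reduce subwords. We shall often do so without comment. Shifts of basic replacements are basic replacements, so we may also replace a subword $\operatorname{sh}^sZ$ by $\operatorname{sh}^s\mathbf r(Z)$. Finally, by (T1) and (T3), if $x_n^\varepsilon$ is the only top letter of a word, we may replace it by the scalar $u_\varepsilon$.

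These last two operations are the ones that define the maps $\tau_{l+1}$. Hence

$$T\big(C\,(\operatorname{sh}^{n-l}Z)\,D\big)=T\big(C\,(\operatorname{sh}^{n-l}\tau_{l+1}(Z))\,D\big)\qquad\text{for }C,D\in F_n^+,\ Z\in AF_{l,m},\tag{3}$$

provided $\operatorname{sh}^{n-l}Z$ is defined. Taking $l=n$ and iterating, we get

$$T(Z)=\tau(Z)\,T(1)\qquad\text{for }Z\in AF_{n,m}.\tag{4}$$

For $a,b\in F_n^+$, define a linear map $Y\mapsto\langle Y;a,b\rangle_n$ from $N$ to $AF_{n,2}$ by

$$\langle x_1^\gamma\otimes x_1^{\gamma'};a,b\rangle_n=a\,x_n^\gamma\,b\,x_n^{\gamma'}.$$

**Lemma 3.1.** *Let $T$ be an $(n,m)$-trace with $n\ge2$. Let $x=x_{n-1}$ and $a,b,p,q,p',q'\in F_{n-1}^+$.*

*a) If $m\ge1$ and $Y$ is the element* (L), *then, with $y=x_n^\varepsilon$ and $y'=x_n^{\varepsilon'}$,*

$$T\langle Y;a,b\rangle_{n-1}=T\big(a\,[yx^\delta y']\,b\,x^{\delta'}\big)-T\big(a\,x^\delta\,b\,[y'x^{\delta'}y]\big).$$

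*b) If $m\ge2$, then for every $Y\in N$,*

$$T\langle Y;\,px^\delta q,\,p'x^{\delta'}q'\rangle_n=T\langle\rho_{\delta,\delta'}(Y);\,q'p,\,qp'\rangle_{n-1}.$$

*Proof.* a) For each of the two words $U$ to which $\tau_3$ is applied in (L), we have $\tau_3(U)=\tau_3([U])$. Use (3) with $l=2$ and $Z=[U]$.

b) Let $Y=x_1^\gamma\otimes x_1^{\gamma'}$. Since $p'$ and $q'$ commute with $x_n^{\pm1}$, the left side equals $T(q'p\,x^\delta\,qp'\,x_n^\gamma x^{\delta'}x_n^{\gamma'})$. Use (3) with $l=2$ and $Z=x_2^\gamma x_1^{\delta'}x_2^{\gamma'}$. ∎

### 3.2. Easy part: $I'\subset I$

**Proposition 3.2.** $\;\tau(J_4)+\tau_N(L)\subset I$.

*Proof.* Let $J^*$ be the module of all $Y\in AF_4^{\rm red}$ such that $t(a\operatorname{sh}^{n-4}Y)=0$ for all $n\ge4$ and $a\in F_n^+$. It contains the elements (J), since they and their shifts vanish in $K_\infty$. If $Y\in J^*$ and $X\in S_4$, then by (3)

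$$t\big(a\operatorname{sh}^{n-4}\rho_X(Y)\big)=t\big(a\,(\operatorname{sh}^{n-4}X)\operatorname{sh}^{n-3}Y\big)=0,$$

because $a\operatorname{sh}^{n-4}X\in F_{n+1}^+$. Hence $J_4\subset J^*$. By (4), $\tau(Y)\,t(1)=t(Y)=0$ for $Y\in J_4$.

Let $L^*$ be the module of all $Y\in N$ such that $t\langle Y;a,b\rangle_n=0$ for all $n\ge1$ and $a,b\in F_n^+$. It contains the elements (L). Indeed, for $T=t$ the right side of Lemma 3.1(a) is

$$t(a\,yx^\delta y'\,b\,x^{\delta'})-t(a\,x^\delta\,b\,y'x^{\delta'}y),$$

and this vanishes by (T1), since $y$ and $y'$ commute with $a$ and $b$. By Lemma 3.1(b) with $q=q'=1$, the module $L^*$ is stable under each $\rho_{\delta,\delta'}$. Hence $L\subset L^*$. By (4), $\tau_N(Y)\,t(1)=t\langle Y;1,1\rangle_1=0$ for $Y\in L$. ∎

### 3.3. Main part: $I\subset I'$

From now on, all truncated traces take their values in $A/I'$.

**Lemma 3.3.** *Let $T$ be an $(n,m)$-trace.*

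*a) If $W\in F_{n+1}^+$ has fewer than $m$ top letters, $Y\in J_4$, and $\operatorname{sh}^{n-3}Y$ is defined, then $T(W\operatorname{sh}^{n-3}Y)=0$.*

*b) If $m\ge2$, $Y\in L$, and $a,b\in F_n^+$, then $T\langle Y;a,b\rangle_n=0$.*

*Proof.* Both parts are proved by induction on $n$, for all $m\le\infty$ at once.

a) By Lemma 2.1, each word of $\operatorname{sh}^{n-3}Y$ has at most one top letter, so the expression makes sense. We may assume that $W$ is reduced. Then $W=a\,(\operatorname{sh}^{n-4}X)\,b$ with $a\in F_n^+$, $X\in S_4$ and $b\in F_{n-3}^+$, again by Lemma 2.1. The indices in $b$ are at most $n-4$ and those in $\operatorname{sh}^{n-3}Y$ are at least $n-2$, so these two factors commute. By (T1) and (3),

$$T(W\operatorname{sh}^{n-3}Y)=T\big(ba\operatorname{sh}^{n-4}(X\operatorname{sh}Y)\big)=T(ba\operatorname{sh}^{n-4}Y'),$$

where $Y'=\rho_X(Y)\in J_4$ and $\operatorname{sh}^{n-4}Y'$ is defined.

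If $n\ge2$, the last expression vanishes by the induction hypothesis, applied to the restriction of $T$ to $AF_{n-1,\infty}$. If $n=1$, then $Y'$ contains no letters, since $\operatorname{sh}^{-3}Y'$ is defined. So $Y'=\tau(Y')\in I'$, and the expression vanishes again.

b) If $n=1$, the value is $\tau_N(Y)\,T(1)=0$ by (4). If $n\ge2$, we may assume that $a$ and $b$ are reduced, so that $a=px_{n-1}^\delta q$ and $b=p'x_{n-1}^{\delta'}q'$ with $p,q,p',q'\in F_{n-1}^+$. Now apply Lemma 3.1(b) and the induction hypothesis. ∎

Fix $n\ge1$ and a finite $m\ge2$, and put $x=x_{n-1}$. A *splitting* of a word $a\in F_n^+$ is an expression

$$\sum_jc_j\,p_j\,x^{\delta_j}q_j,\qquad c_j\in A,\quad p_j,q_j\in F_{n-1}^+,$$

which equals $a$ in the quotient of the algebra $AF_n^+$ by the basic replacements in the letters of $F_n^+$. Splittings exist: by Lemma 2.1, $\mathbf r(a)$ gives one. By (T2), a subword $a$ may be replaced by any of its splittings in the argument of an $(n,m-1)$-trace.

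Let $W\in F_{n+1}^+$ have exactly $m$ top letters. Read cyclically, $W$ has $m$ *gaps*, namely the possibly empty subwords between consecutive top letters. Choose a gap $a$, and permute $W$ cyclically into the form $y\,a\,y'\,C$, where $y$ and $y'$ are the top letters that bound this gap. Choose also a splitting of $a$. We call

$$\sum_jc_j\,p_j\,[yx^{\delta_j}y']\,q_j\,C\ \in\ AF_{n,m-1}$$

a *contraction* of $W$ at this gap.

**Lemma 3.4.** *An $(n,m-1)$-trace $T$ takes the same value on all contractions of $W$.*

*Proof.* It is enough to compare an arbitrary contraction at a gap $a$ with an arbitrary contraction at the next gap $a'$. Indeed, any two gaps are joined by a chain of neighbours, and two contractions at the same gap can both be compared with one at the next gap.

The first contraction still contains $a'$ as a subword, and the second still contains $a$. Replace these subwords by the chosen splittings, which does not change the values of $T$. Both values are now bilinear in the two splittings. So it suffices to treat one term of each, and we may assume that the gaps and their splittings are

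$$a=p\,x^\delta q,\qquad a'=p'x^{\delta'}q'.$$

**Case 1: $m=2$.** Up to cyclic permutation, $W=y\,a\,y'a'$, and the two contractions are

$$p\,[yx^\delta y']\,q\,p'x^{\delta'}q'\qquad\text{and}\qquad p'\,[y'x^{\delta'}y]\,q'\,p\,x^\delta q.$$

If $n=1$, they are $[yy']$ and $[y'y]$, which coincide. If $n\ge2$, then by (T1) and Lemma 3.1(a) their values differ by $T\langle Y;q'p,qp'\rangle_{n-1}$, where $Y$ is an element (L). This is zero by Lemma 3.3(b), applied to the restriction of $T$ to $AF_{n-1,\infty}$.

**Case 2: $m\ge3$.** Up to cyclic permutation, $W=y_1\,a\,y_2\,a'\,y_3\,C$ with $y_i=x_n^{\varepsilon_i}$. Since $p$ commutes with $y_1$ and $q'$ commutes with $y_3$, the two values differ by $T(D\Delta)$, where

$$\Delta=[y_1x^\delta y_2]\,g\,x^{\delta'}y_3-y_1x^\delta\,g\,[y_2x^{\delta'}y_3],\qquad g=qp',\qquad D=q'Cp.$$

The word $D$ has $m-3$ top letters, and this is all we shall use about it.

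We may assume that $g\in F_{n-1}^+$ is reduced, so that $g=e\,x_{n-2}^\gamma f$ with $e,f\in F_{n-2}^+$. The words $e$ and $f$ commute with $x_{n-1}^{\pm1}$ and $x_n^{\pm1}$, so they can be absorbed into $D$. If $\delta=0$, then $x_{n-2}^\gamma$ commutes with $y_1$ and $[y_1y_2]$, and it can be absorbed too. Thus we may assume that $g=x_{n-2}^\gamma$, with $\gamma=0$ if $\delta=0$.

The words

$$X_3=x_3^{\varepsilon_1}x_2^\delta x_1^\gamma,\qquad X_2=x_3^{\varepsilon_2}x_2^{\delta'},\qquad X_1=x_3^{\varepsilon_3}$$

are then as in (J). Let $Y\in J_4$ be the corresponding element. For each of $X_3X_2$ and $X_2X_1$ only one first reduction is possible:

$$X_3X_2\to[x_3^{\varepsilon_1}x_2^\delta x_3^{\varepsilon_2}]\,x_1^\gamma x_2^{\delta'},\qquad X_2X_1\to[x_3^{\varepsilon_2}x_2^{\delta'}x_3^{\varepsilon_3}].$$

Therefore, however $\mathbf r$ was chosen, the two terms of $\operatorname{sh}^{n-3}Y$ are obtained from the two terms of $\Delta$ by reductions. Since $D\Delta\in AF_{n,m-1}$, we conclude from (T2) and Lemma 3.3(a) that

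$$T(D\Delta)=T(D\operatorname{sh}^{n-3}Y)=0.\qquad∎$$

**Lemma 3.5.** *For $n\ge1$ and $1\le m<\infty$, every $(n,m-1)$-trace $T$ extends to an $(n,m)$-trace.*

*Proof.* We must define $T$, and check (T1)–(T3), on words with exactly $m$ top letters. A basic replacement $U\to V$ in $F_{n+1}^+$ is of one of three kinds, where $y,y'$ denote top letters and $x=x_{n-1}$:

1. $U$ and $V$ contain no top letter.
2. $U=ye$ and $V=ey$, where $e$ is a letter of $F_{n-1}^+$.
3. $U=yx^\delta q\,y'$ and $V=[yx^\delta y']\,q$, where $q\in F_{n-1}^+$.

Suppose $m=1$. Put $T(a\,x_n^\varepsilon b)=u_\varepsilon T(ab)$ for $a,b\in F_n^+$. Then (T3) holds by definition. Condition (T1), and condition (T2) for the first kind, follow from the same conditions on $F_n^+$. For the second kind, the two sides become the same word when $y$ is deleted. The third kind does not occur.

Suppose $m\ge2$. Define $T(W)$ to be the common value of $T$ on the contractions of $W$, given by Lemma 3.4. Cyclic permutations of $W$ have the same contractions, so (T1) holds. Condition (T3) has no new instances, since it concerns words whose largest index occurs once. By (T1), it remains to prove that $T(UC)=T(VC)$ when $UC$ has $m$ top letters.

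*First kind.* The subword $U$ lies in one gap. Since $m\ge2$, there is another gap. Contract $UC$ and all the words of $VC$ at that gap, using the same splitting. The results differ by the replacement $U\to V$, so their values agree by (T2) on $F_{n,m-1}$.

*Second kind.* Write $UC=y\,ea\,y'C'$ and $VC=e\,y\,a\,y'C'$, where $a\in F_n^+$ and $y'$ is a top letter. A splitting $\sum c_jp_jx^{\delta_j}q_j$ of $a$ gives the splitting $\sum c_j(ep_j)x^{\delta_j}q_j$ of $ea$. The corresponding contractions of $UC$ and $VC$ are

$$\sum_jc_j\,e\,p_j[yx^{\delta_j}y']q_j\,C'\qquad\text{and}\qquad\sum_jc_j\,p_j[yx^{\delta_j}y']q_j\,C'e.$$

Their values agree by (T1).

*Third kind.* Here $VC$ is itself a contraction of $UC$. ∎

**Proposition 3.6.** $\;I\subset\tau(J_4)+\tau_N(L)$.

*Proof.* The projection $A\to A/I'$ is a $(1,0)$-trace. Applying Lemma 3.5 for $m=1,2,\dots$ extends any $(n,0)$-trace to an $(n,\infty)$-trace, that is, to an $(n+1,0)$-trace. By induction on $n$ we obtain a Markov trace $T$ with values in $A/I'$ and $T(1)=1$.

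This trace factors through $t$. So if $c\,t(1)=0$, then $c\,T(1)=0$, which means that $c\in I'$. ∎

Propositions 3.2 and 3.6 together prove Theorem 2.2.
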